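\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\g}{{\mathfrak g}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\cal K}}
\newcommand{\R}{{\cal R}}
\newcommand{\Sy}{{\cal S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\begin{center}
{\LARGE\bf Maximality of Bethe Subalgebras\\[2mm] in Quantum Loop Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Bethe subalgebra of $U_q(L\g)$ is proved to be maximal commutative for every simple Lie algebra $\g$, every $q$ which is not a root of unity, and every diagonal twist, regular or not. It is freely generated over the Cartan torus by the coefficients of the fundamental transfer matrices, and it is the centralizer of a single Hamiltonian.
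\end{abstract}

\section{Introduction}

Bethe subalgebras go back to V.~Drinfeld \cite{D}. They are generated by twisted traces of the universal $R$-matrix, and they contain the commuting Hamiltonians of all spin chains attached to a given quantum group. The basic question about them is whether these Hamiltonians are complete, that is, whether the subalgebra is maximal commutative.

For Yangians, which govern the XXX chains, the answer is known. Nazarov and Olshanski \cite{NO} proved freeness and maximality in $Y({\mathfrak{gl}}_N)$ for a twist with simple spectrum. For a simple Lie algebra $\g$ and a regular twist, Ilin and Rybnikov \cite{IR} proved freeness. For a regular semisimple twist, Ilin \cite{I} proved that the Bethe subalgebra is maximal and is the centralizer of its quadratic part.

The XXZ chains are governed by the quantum loop algebra $U_q(L\g)$. Its transfer matrices and their spectra are studied in \cite{RS,FR,FH1}, and a shuffle description in type A is given in \cite{FT}. Maximality is sometimes asserted in work on integrable systems, see e.g.\ \cite{Sc}, but we know of no proof. The closest results concern other algebras. Enriquez \cite{E} proved maximality of a principal commutative subalgebra in the Borel part of $U_q(\widehat{\mathfrak{sl}}_2)$ for generic $q$. M\'esz\'aros \cite{M} computed the centralizer of the trace in ${\cal O}_q(GL_n)$, and Zhu \cite{Z} computed centralizers in the $q$-Onsager algebra. Two difficulties are absent in the Yangian case:

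{\it (i)} $U_q(L\g)$ contains two families of transfer matrices, lying in opposite Borel subalgebras, and for a fixed number $q$ one cannot pass to a Poisson limit;

{\it (ii)} the twist $C$ enters through the products $C_jK_j^{\mp1}$. It therefore meets infinitely many resonance hypersurfaces, whatever $C$ is.

In this paper we settle the question for all $\g$ and all $q$ which are not roots of unity. No condition on the twist is needed: it may be trivial, and it may degenerate. Moreover, one Hamiltonian of the lowest order already determines the whole subalgebra (Theorem \ref{main}). Twisted affine algebras and nonzero central charge are not considered.

The proof has two parts. We first bound the centralizer from above by comparing it with the loop Cartan subalgebra. This idea comes from the Yangian case \cite{IR,I}, but here we let the generators $K_j$ tend to infinity and keep $C$ fixed. The bound describes the centralizer only up to rational functions of the $K_j$. To exclude poles, we show that the transfer matrices stay algebraically independent at every value of the $K_j$, resonant or not. This rests on a Weyl denominator formula for the Jacobian of $q$-characters and on a reflection property of twisted traces.

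Section 2 collects the known facts that we use. In Section 3 we define the Bethe subalgebra and state the theorem. Section 4 treats the centralizer of a loop Cartan element, and Section 5 treats algebraic independence. The theorem is proved in Section 6.

\section{$U_q(L\g)$ and its universal $R$-matrix}

Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\varpi_i$ $(i\in I)$, Cartan matrix $(a_{ij})$, root and weight lattices $Q\subset P$ and Weyl group $W$. Put $Q_+=\sum_{i\in I}\Z_{\ge0}\alpha_i$ and $\rho=\sum_i\varpi_i$. Short roots have $(\alpha,\alpha)=2$. Throughout, $q\in\C^\times$ is not a root of unity, $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$. Let $\hat I=I\cup\{0\}$ be the untwisted affine diagram and $\delta$ its null root. Put $\hat Q_+=\sum_{i\in\hat I}\Z_{\ge0}\alpha_i$, and let $\hgt$ be the height on $\hat Q_+$.

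The algebra $U=U_q(L\g)$ has generators $E_i,F_i$ $(i\in\hat I)$ and $K_\gamma$ $(\gamma\in Q)$, subject to the Drinfeld--Jimbo relations with $K_i=K_{\alpha_i}$ and $K_\delta=1$. It is graded by $Q\oplus\Z\delta$. The $Q$-component of the degree is called the weight. Let $N^+$, $N^-$, $\K$ be the subalgebras generated by the $E_i$, the $F_i$ and the $K_\gamma$. Multiplication gives an isomorphism
\begin{equation}\label{DJ}
U\simeq N^-\otimes\K\otimes N^+ .
\end{equation}
We use the coproduct $\Delta E_i=E_i\otimes1+K_i\otimes E_i$, $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$, and the automorphism $\omega:E_i\leftrightarrow F_i$, $K_\gamma\mapsto K_{-\gamma}$.

The Drinfeld generators $x^\pm_{i,r}$, $h_{i,n}$ $(i\in I,\ r\in\Z,\ n\neq0)$ \cite{D,B} are normalized as in \cite{FH1}. Thus $x^+_{i,0}=E_i$, $x^-_{i,0}=F_i$, the $h_{i,n}$ commute, and
\begin{equation}\label{Dr}
[h_{i,n},x^\pm_{j,r}]=\pm\frac{[na_{ij}]_{q_i}}{n}\,x^\pm_{j,r+n},\qquad
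[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},
\end{equation}
where $\sum_m\phi^\pm_{i,m}z^m=K_i^{\pm1}\exp\big(\pm(q_i-q_i^{-1})\sum_{n>0}h_{i,\pm n}z^{\pm n}\big)$. For $n>0$ the element $h_{i,\pm n}$ lies in $N^\pm_{\pm n\delta}$, and these elements generate polynomial algebras $\Sy^\pm\subset N^\pm$. By (\ref{Dr}), $x^+_{i,r}\in N^+$ for $r\ge0$. Put $U^0=\Sy^-\K\,\Sy^+$, and let $U^\pm$ be generated by the $x^\pm_{i,r}$. Then
\begin{equation}\label{tri}
U\simeq U^-\otimes U^0\otimes U^+ .
\end{equation}
The matrices $([na_{ij}]_{q_i})$ are invertible. So the span of the $h_{i,n}$, $i\in I$, has a basis $\tilde h_{j,n}$ with
$$[\tilde h_{j,n},x^\pm_{k,r}]=\pm\delta_{jk}\,x^\pm_{k,r+n}.$$

To write the universal $R$-matrix we fix $\log q$ and enlarge $U$ to $\tilde U$ by adjoining $K_\lambda$, $\lambda\in P$. Then $\R=\Theta\,q^{-t}$, where $q^{-t}$ acts on a pair of weights $\lambda,\mu$ by $q^{-(\lambda,\mu)}$. Here $\Theta=\sum_{\nu\in\hat Q_+}\Theta_\nu$, and $\Theta_\nu=\sum_ke_k\otimes f_k$ for dual {\em bases} $(e_k)$ of $N^+_\nu$ and $(f_k)$ of $N^-_{-\nu}$. The element $\R$ satisfies the Yang--Baxter equation and
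\begin{equation}\label{Rprop}
(\Delta\otimes\id)\R=\R_{13}\R_{23},\qquad(S\otimes\id)\R=\R^{-1},\qquad(\omega\otimes\omega)\R=\R_{21}.
\end{equation}
It has the factorization \cite{KT,Da} (see also \cite{FR,FH1})
\begin{equation}\label{fact}
\Theta=\Theta^>\,\exp\Big(\sum_{j\in I,\,n>0}\kappa_{j,n}\,h_{j,n}\otimes\tilde h_{j,-n}\Big)\,\Theta^<,\qquad\kappa_{j,n}\neq0 .
\end{equation}
In $\Theta^>-1$ the first tensor factor has weights in $Q_+\setminus0$, and in $\Theta^<-1$ it has weights in $-Q_+\setminus0$.

Finite-dimensional modules are always of type 1. The module $V(z)$ is the pullback of $V$ under the automorphism which multiplies the $\delta$-degree $n$ part of $U$ by $z^n$. We need the following facts on $q$-characters \cite{FR,FM}.

{\it (a)} $\chi_q(V)=\sum_m\dim V_m\cdot m$, where $m=\prod Y_{j,a}^{u_{j,a}}$. The space $V_m$ has weight $\wt m=\sum u_{j,a}\varpi_j$. For $n>0$ the element $p_{j,n}=nh_{j,n}/[n]_{q_j}$ has on $V_m$ the single eigenvalue $p_{j,n}(m)=\sum_au_{j,a}a^n$. The map $\chi_q$ is multiplicative, and passing to $V(z)$ replaces $Y_{j,a}$ by $Y_{j,az}$.

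{\it (b)} The fundamental module $V_i$ has highest monomial $Y_{i,1}$ and lowest monomial $Y^{-1}_{i^*,a}$ for some $a\in\C^\times$, where $i\mapsto i^*$ is an involution of $I$. Its highest weight $\varpi_i$ and its lowest weight $\mu_i=-\varpi_{i^*}$ have multiplicity one.

{\it (c)} For each $k\in I$, $\chi_q(V)$ is a polynomial in the $Y_{j,a}^{\pm1}$ $(j\ne k)$ and the elements $Y_{k,a}+Y_{k,aq_k^2}^{-1}Z_{k,a}$. Here $Z_{k,a}=\prod_sY_{j_s,\,aq^{r_s}}$ has weight $2\varpi_k-\alpha_k$, and the indices $j_s\neq k$ and integers $r_s$ do not depend on $a$.

\section{Bethe subalgebra of $U_q(L\g)$}

Let $\bar C$ be a point of the torus ${\mathbb T}={\rm Hom}(P,\C^\times)$. It acts on the weight space $V_\mu$ by the scalar $\bar C^\mu$. The twisted transfer matrices are the following elements of $\tilde U[[z]]$:
$$t^+_V(z)=(\Tr_{V(z)}\otimes\id)\big((\bar C\otimes1)\R\big),\qquad
t^-_V(z)=(\Tr_{V(z^{-1})}\otimes\id)\big((\bar C\otimes1)\R_{21}^{-1}\big).$$
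Their coefficients have weight zero, and they all commute with each other \cite{RS,FR}. Indeed, by the Yang--Baxter equation the two products of any two of the $L$-operators under the traces are conjugate by an invertible numerical $R$-matrix, which commutes with $\bar C\otimes\bar C$.

By (\ref{Rprop}), $\R_{21}^{-1}=(\omega S\otimes\omega)\R$. Hence $t^-_V(z)=\omega(t^+_{V'}(z))$, where $V'$ is the dual space of $V$ on which $u$ acts by the transpose of $\omega S(u)$. Every finite-dimensional module has the form $V'$. So the second family is the image of the first under $\omega$.

For $i\in I$, $n\ge0$ and $\gamma\in Q_+$ put
$$\theta^\gamma_{i,n}=\big(\Tr_{(V_i)_{\mu_i+\gamma}}\otimes\id\big)\Theta_{n\delta}\ \in N^-_{-n\delta}.$$
For $C=(C_j)\in\C^I$ and $\gamma=\sum\gamma_j\alpha_j\in Q_+$ write $C^\gamma=\prod C_j^{\gamma_j}$, and define elements of $U$ by
\begin{equation}\label{t}
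t^+_{i,n}=\sum_{\gamma\in Q_+}C^\gamma\,\theta^\gamma_{i,n}K_\gamma^{-1},\qquad t^-_{i,n}=\omega(t^+_{i,n}).
\end{equation}
If $C_j=\bar C^{\alpha_j}$, then $t^+_{V_i}(z)=\bar C^{\mu_i}K_{-\mu_i}\sum_nt^+_{i,n}z^n$. So the elements (\ref{t}) commute with each other for $C\in(\C^\times)^I$. Being polynomial in $C$, they commute for all $C\in\C^I$.

\begin{definition}
The Bethe subalgebra $B(C)\subset U$, $C\in\C^I$, is generated by $\K$ and the elements $t^\pm_{i,n}$, $i\in I$, $n\ge1$.
\end{definition}

Choose any nonzero numbers $c_i^\pm$ and put
$$H^\pm=\sum_{i\in I}c_i^\pm\,t^\pm_{i,1},\qquad H=H^++H^- .$$

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra, let $q$ be not a root of unity, and let $C\in\C^I$ be arbitrary.

{\em (i)} $B(C)$ is the polynomial algebra over $\K$ in the elements $t^\pm_{i,n}$, $i\in I$, $n\ge1$.

{\em (ii)} $B(C)$ is the centralizer of $H$ in $U$. In particular, it is a maximal commutative subalgebra of $U$.

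{\em (iii)} The centralizer of $H^+$ in the Borel subalgebra $N^-\K$ is generated by $\K$ and the $t^+_{i,n}$.
\end{theorem}

Since $\tilde U=\bigoplus_{\lambda\in P/Q}K_\lambda U$, the centralizer of $H$ in $\tilde U$ is $\sum_\lambda K_\lambda B(C)$. It contains the coefficients of $t_V^\pm(z)$ for all $V$, so nothing is lost by using only fundamental modules in the definition.

For example, let $\g={\mathfrak{sl}}_2$. Up to nonzero factors,
$$t^+_{1,1}=F_1F_0-q^2F_0F_1+C\,(F_0F_1-q^2F_1F_0)K_1^{-1},$$
$$t^-_{1,1}=E_1E_0-q^2E_0E_1+C\,(E_0E_1-q^2E_1E_0)K_1 .$$
The theorem says that everything which commutes with the sum of these two elements is a polynomial in $K_1^{\pm1}$ and the transfer matrices of the six-vertex model.

\section{Centralizer of a loop Cartan element}

We start with the term $\gamma=0$ of (\ref{t}). The factors $\Theta^>$ and $\Theta^<$ of (\ref{fact}) do not contribute to the diagonal matrix element at a lowest weight vector. Together with {\it (b)} this gives
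\begin{equation}\label{low}
\theta^0_{i,1}\in\C^\times\,\tilde h_{i^*,-1}.
\end{equation}

\begin{proposition}\label{cartan}
Let $h=\sum_jb_j\tilde h_{j,-1}$ with all $b_j\ne0$. For every $m\ge1$ the kernel of $(\ad h)^m$ in $U$ is $U^0$, and its kernel in $N^-$ is $\Sy^-$.
\end{proposition}

{\bf Proof.} The second statement follows from the first, because $U^0\cap N^-=\Sy^-$ by (\ref{DJ}).

Let $U^\pm_{\pm\gamma}$ denote the weight spaces of $U^\pm$. The operator $\ad h$ preserves each summand $U^-_{-\beta}\otimes U^0\otimes U^+_\gamma$ of (\ref{tri}) and kills $U^0$. So we must show that it is injective on the summands with $(\beta,\gamma)\neq(0,0)$. It acts on the two outer factors separately and lowers the $\delta$-degree by one. Suppose $\gamma\neq0$ and $[h,x]=0$. Then the component of $x$ whose third factor has the least $\delta$-degree is killed by $1\otimes1\otimes\ad h$. The same applies to the first factor if $\beta\ne0$. Thus it suffices to prove injectivity on $U^\pm_{\pm\gamma}$ for $\gamma\neq0$.

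The Drinfeld relations admit the antiautomorphism $x^\pm_{j,r}\mapsto x^\mp_{j,r}$, identical on $U^0$, and the automorphism $x^\pm_{j,r}\mapsto x^\mp_{j,-r}$, $h_{j,n}\mapsto-h_{j,-n}$, $K_j\mapsto K_j^{-1}$. They reduce both cases to the following claim.

{\em Let $h'=\sum_jb_j\tilde h_{j,1}$ with all $b_j\neq0$, and let $u\in U^+_\gamma$, $\gamma\ne0$. If $[h',u]=0$, then $u=0$.}

The automorphism $x^\pm_{k,r}\mapsto x^\pm_{k,r\pm1}$ is identical on $U^0$. Applying a power of it, we may assume that $u$ is a polynomial in the $x^+_{k,r}$ with $r\ge1$. In particular, $u\in N^+$. Choose $j\in I$ with $(\gamma,\alpha_j)>0$, and put $g_s=[x^-_{j,s},u]$.

By (\ref{Dr}), $g_s=g_s^++g_s^-$, where $g^\pm_s$ collects the terms containing $\phi_j^\pm$. We have $g_s^\pm\in K_j^{\pm1}\Sy^-\Sy^+U^+$. These two subspaces are stable under $\ad h'$ and intersect trivially by (\ref{tri}). Since $[h',g_s]=-b_jg_{s+1}$, we get
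$$[h',g_s^+]=-b_j\,g^+_{s+1}.$$
Now $\phi^+_{j,m}=0$ for $m<0$, so $g_s^+=0$ for $s\ll0$, and therefore for all $s$. Also $g_0^-=0$, because $\phi^-_{j,m}=0$ for $m>0$. Hence $[F_j,u]=0$.

The commutator $[F_j,u]$ lies in $K_jN^+\oplus K_j^{-1}N^+$. So it also vanishes in the quantized Kac--Moody algebra $U_q(\hat\g)$, which has the same $N^+$. Let $L$ be an integrable $U_q(\hat\g)$-module. It is a sum of finite-dimensional simple modules over the subalgebra $U_{q_j}({\mathfrak{sl}}_2)$ at the node $j$. Let $v$ be the highest vector of one of them, of weight $l$. Then $F_j^{l+1}uv=uF_j^{l+1}v=0$. But $uv$ has weight at least $l+1$, and $F_j^{l+1}$ is injective on such weight spaces. So $uv=0$. As $u$ commutes with $F_j$, it annihilates $L$.

Finally, the lowest weight modules $N^+/\sum_{i\in\hat I}N^+E_i^{l+1}$ are integrable \cite[\S3.5]{L}, and for large $l$ the element $u$ does not kill the generator unless $u=0$. This proves the claim. \hfill$\square$

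\medskip
For $C=0$ the algebra $B(0)$ commutes with $\sum_i\theta^0_{i,1}$, so it lies in $U^0$. Theorem \ref{main} then gives $B(0)=U^0$.

\section{Algebraic independence of transfer matrices}

For $y\in\C^I$ put
$$\tau_{i,n}(y)=\sum_\gamma y^\gamma\theta^\gamma_{i,n}\in N^-_{-n\delta},\qquad\tau_i(y;z)=\sum_{n\geq0}\tau_{i,n}(y)z^n .$$
These elements commute with each other, since they are specializations of the $t^+_{i,n}$ at points of ${\rm Spec}\,\K$.

\begin{proposition}\label{indep}
For every $y\in\C^I$ the elements $\tau_{i,n}(y)$, $i\in I$, $n\ge1$, are algebraically independent.
\end{proposition}

The proof takes the rest of this section. We first turn an algebraic relation into a linear relation between traces.

Let $M=V_{i_1}(z_1)\otimes\dots\otimes V_{i_l}(z_l)$ and $\mu=\mu_{i_1}+\dots+\mu_{i_l}$. Let $\hat y$ be the operator on $M$ which is equal to $y^\gamma$ on $M_{\mu+\gamma}$. The first identity in (\ref{Rprop}) gives
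\begin{equation}\label{mult}
(\Tr_M\otimes\id)\big((\hat y\otimes1)\Theta\big)=\tau_{i_1}(y;z_1)\cdots\tau_{i_l}(y;z_l).
\end{equation}
Consider polynomials $\Phi$ in commuting variables $X_{i,n}$, $i\in I$, $n\ge1$, and fix an order of the factors in each monomial. To the monomial $X_{i_1,n_1}\cdots X_{i_l,n_l}$ attach the functional on $U$
$$u\ \longmapsto\ \mbox{the coefficient of $z_1^{n_1}\cdots z_l^{n_l}$ in }\Tr_M(\hat y\,u).$$
Extending linearly, we get a functional $\varphi_{\Phi,y}$ for every $\Phi$. By (\ref{mult}), $\Phi(\tau(y))=(\varphi_{\Phi,y}\otimes\id)\Theta$. Each $\Theta_\nu$ is built from two bases, so
\begin{equation}\label{equiv}
\Phi(\tau(y))=0\quad\Longleftrightarrow\quad\varphi_{\Phi,y}(N^+)=0 .
\end{equation}

Next we compute the Jacobian of the fundamental $q$-characters. For $n\ge1$ and $y\in{\mathbb T}$ consider the matrix $J_n(y)$ with entries
$$J_n(y)_{ij}=\sum_m\dim(V_i)_m\;y^{\wt m}\,p_{j,n}(m),\qquad i,j\in I.$$

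\begin{lemma}\label{jac}
$\displaystyle\det J_n(y)=y^\rho\prod_{\alpha>0}\big(1-q_\alpha^{2n}y^{-\alpha}\big)$.
\end{lemma}

{\bf Proof.} We use a linearized form of the Weyl group symmetry of $q$-characters \cite{FH2}, which follows directly from {\it (c)}. For $\epsilon\in\C^I$ define a homomorphism to the dual numbers $\C[\eta]/(\eta^2)$ by
$${\rm ev}_{y,\epsilon}(Y_{j,a})=y^{\varpi_j}(1+\eta\,\epsilon_ja^n).$$
The coefficient of $\eta$ in ${\rm ev}_{y,\epsilon}\chi_q(V_i)$ is $(J_n(y)\epsilon)_i$. Fix $k\in I$, and put $b=y^{\alpha_k}$ and $\zeta=q_k^{2n}$. Then
$${\rm ev}_{y,\epsilon}\big(Y_{k,a}+Y^{-1}_{k,aq_k^2}Z_{k,a}\big)
=y^{\varpi_k}\Big(1+b^{-1}+\eta a^n\big(\epsilon_k(1-b^{-1}\zeta)+b^{-1}\ell(\epsilon)\big)\Big),$$
where $\ell$ is a linear form in the $\epsilon_j$, $j\neq k$, independent of $a$ and $y$. Replacing $y$ by $s_ky$ fixes $y^{\varpi_j}$ for $j\neq k$, multiplies $y^{\varpi_k}$ by $b^{-1}$, and inverts $b$. For generic $y$ define $\epsilon'$ by $\epsilon'_j=\epsilon_j$ for $j\ne k$ and
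$$\epsilon'_k(b^{-1}-\zeta)+\ell(\epsilon)=\epsilon_k(1-b^{-1}\zeta)+b^{-1}\ell(\epsilon).$$
Then ${\rm ev}_{y,\epsilon}$ and ${\rm ev}_{s_ky,\epsilon'}$ agree on all the generators listed in {\it (c)}. Hence $J_n(y)\epsilon=J_n(s_ky)\epsilon'$. The map $\epsilon\mapsto\epsilon'$ is triangular, and we obtain
$$\det J_n(y)=\frac{b-\zeta}{1-b\zeta}\,\det J_n(s_ky).$$
The product in the lemma satisfies the same equation. So the ratio $f$ of $\det J_n$ to this product is a $W$-invariant rational function on ${\mathbb T}$.

Suppose that $f$ has a pole along an irreducible divisor. This divisor is a component of $\{y^\alpha=q_\alpha^{2n}\}$ for some $\alpha>0$. Its image under $s_\alpha$ is also a pole, and it lies in $\{y^\alpha=q_\alpha^{-2n}\}$. This image must lie in $\{y^\beta=q_\beta^{2n}\}$ for some $\beta>0$. Two characters which are constant on the same divisor are proportional, so $\beta=\alpha$ and $q_\alpha^{4n}=1$. This is impossible, so $f$ is a Laurent polynomial.

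By {\it (b)}, $y^{-\rho}\det J_n$ is a polynomial in the $y^{-\alpha_i}$ with constant term 1. Hence $f$ has constant term 1 and all its exponents lie in $-Q_+$. The only dominant weight in $-Q_+$ is $0$, so $W$-invariance forces $f=1$. \hfill$\square$

\medskip
Call $y\in\C^I$ {\em nonresonant} if $y^\alpha\neq q_\alpha^{2n}$ for all roots $\alpha>0$ and all $n\ge1$.

\begin{lemma}\label{nonres}
Proposition \ref{indep} holds for nonresonant $y$.
\end{lemma}

{\bf Proof.} Introduce variables $\xi_{j,n}$ and the series
$$\sum_{n\ge0}\chi_{i,n}z^n=\sum_m\dim(V_i)_m\;y^{\wt m-\mu_i}\exp\Big(\sum_{j,n}p_{j,n}(m)\,\xi_{j,n}z^n\Big).$$
For $n\geq1$, the coefficient $\chi_{i,n}$ is a linear form in the $\xi_{j,n}$, $j\in I$, plus a polynomial in the $\xi_{j,n'}$ with $n'<n$. The determinant of these linear forms is a polynomial in $y$. Since $\sum_i\mu_i=-\rho$, Lemma \ref{jac} shows that it equals
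$$\prod_{\alpha>0}\big(y^\alpha-q_\alpha^{2n}\big)\neq0 .$$
So the $\chi_{i,n}$, $n\ge1$, are algebraically independent.

Let $u=\prod p_{j,n}^{k_{j,n}}\in\Sy^+\subset N^+$. Computing the traces by {\it (a)}, we find
$$\varphi_{\Phi,y}(u)=\prod_{j,n}\Big(\frac{\partial}{\partial\xi_{j,n}}\Big)^{k_{j,n}}\Phi(\chi)\,\Big|_{\xi=0}.$$
If $\Phi(\tau(y))=0$, all these numbers vanish by (\ref{equiv}). Then $\Phi(\chi)=0$, and so $\Phi=0$. \hfill$\square$

\medskip
To reach resonant points we use reflections. If $y_k\ne0$, define $s_ky\in\C^I$ by $(s_ky)_j=y_jy_k^{-a_{kj}}$.

\begin{lemma}\label{refl}
Let $y_k\neq0$. If the $\tau_{i,n}(y)$ are algebraically dependent, then so are the $\tau_{i,n}(s_ky)$.
\end{lemma}

{\bf Proof.} For $u\in N^+_\nu$ put
$$d'(u)=E_ku-q^{(\alpha_k,\nu)}uE_k,\qquad d''(u)=uE_k-q^{(\alpha_k,\nu)}E_ku .$$
Let $N'$ and $N''$ be the subalgebras generated by the elements $(d')^m(E_j)$ and $(d'')^m(E_j)$ respectively, where $m\ge0$ and $j\in\hat I\setminus\{k\}$. The maps $d'$ and $d''$ are skew derivations, so they preserve $N'$ and $N''$ respectively. It follows that
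$$N^+=\sum_{m\ge0}E_k^mN'=\sum_{m\ge0}E_k^mN''.$$
Lusztig's automorphism $T_k$ of $U$ maps $N''$ onto $N'$. On a finite-dimensional module it is conjugation by an operator which sends the weight space of $\lambda$ to that of $s_k\lambda$. See \cite[\S\S37.1, 38.1]{L} and \cite[Ch.~8]{J}.

Put $y'=s_ky$. For the module $M$ above, with lowest weight $\mu$, this gives
$$\Tr_M\big(\hat y'\,T_k^{\pm1}(u)\big)=y_k^{\langle\mu,\alpha_k^\vee\rangle}\,\Tr_M(\hat y\,u).$$
Suppose $\Phi\neq0$ and $\Phi(\tau(y))=0$. Let $\Phi'$ be obtained from $\Phi$ by the rescaling $X_{i,n}\mapsto y_k^{-\langle\mu_i,\alpha_k^\vee\rangle}X_{i,n}$, and put $\varphi=\varphi_{\Phi',y'}$. Then $\varphi\circ T_k^{\pm1}=\varphi_{\Phi,y}$. By (\ref{equiv}), $\varphi$ vanishes on both $N'=T_k(N'')$ and $N''=T_k^{-1}(N')$.

The functional $\varphi$ kills elements of nonzero weight. Also $\varphi(aE_k)=y_k\,\varphi(E_ka)$ for all $a\in U$, since $\hat y'E_k=y_k^{-1}E_k\hat y'$. So for homogeneous $u\in N^+$ of weight $-m\alpha_k$, $m\ge1$, we have
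$$\varphi\big(E_k^{m-1}d'(u)\big)=(1-q_k^{-2m}y_k)\,\varphi(E_k^mu),$$
$$\varphi\big(E_k^{m-1}d''(u)\big)=(y_k-q_k^{-2m})\,\varphi(E_k^mu).$$
As $q$ is not a root of unity, at least one of the two scalar factors is nonzero for all $m\ge1$ at once. If it is the first, induction on $m$ gives $\varphi(E_k^mN')=0$ for all $m$. If it is the second, we get $\varphi(E_k^mN'')=0$ for all $m$. In both cases $\varphi(N^+)=0$, and $\Phi'(\tau(y'))=0$ by (\ref{equiv}). \hfill$\square$

\medskip
{\bf Proof of Proposition \ref{indep}.} Since $q$ has infinite order, there is a group homomorphism ${\rm v}:\C^\times\to{\mathbb Q}$ with ${\rm v}(q)=1$. Let $I_y=\{j:y_j\ne0\}$. The reflections $s_k$, $k\in I_y$, preserve this set. They act in the standard way on the linear form $\alpha_j\mapsto{\rm v}(y_j)$ on the root lattice of $I_y$. So a sequence of them takes $y$ to a point $y'$ with ${\rm v}(y'_j)\le0$ for all $j\in I_y$.

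For a root $\alpha>0$, either $y'^\alpha=0$ or ${\rm v}(y'^\alpha)\le0<{\rm v}(q_\alpha^{2n})$. Thus $y'$ is nonresonant. By Lemma \ref{refl} a relation at $y$ would give a relation at $y'$, contrary to Lemma \ref{nonres}. \hfill$\square$

\section{Centralizer of the Hamiltonian}

We now prove Theorem \ref{main}. By (\ref{DJ}), $U$ is the direct sum of the spaces
$$U_{\nu,\nu'}=N^-_{-\nu}\otimes\K\otimes N^+_{\nu'},\qquad\nu,\nu'\in\hat Q_+ .$$
Each is a free $\K$-module of finite rank through the middle factor. We say that $U_{\nu,\nu'}$ has height $\hgt\nu+\hgt\nu'$. Let $\F$ be the field of fractions of $\K$.

Give $t^\pm_{i,k}$ the degree $k$. Let ${\cal M}_{n,n'}$ be the family of products of a monomial of degree $n$ in the $t^+_{i,k}$ and a monomial of degree $n'$ in the $t^-_{i,k}$, where $k\ge1$. These products lie in $U_{n\delta,n'\delta}$.

At a point $\kappa$ of ${\rm Spec}\,\K$, the elements $t^+_{i,k}$ and $t^-_{i,k}$ specialize to $\tau_{i,k}(y^+)$ and $\omega(\tau_{i,k}(y^-))$, where $y^\pm_j=C_j\,\kappa(K_j)^{\mp1}$. By Proposition \ref{indep}, the family ${\cal M}_{n,n'}$ is linearly independent at every point $\kappa$. This proves part (i). It also shows that the maximal minors of the coordinate matrix of ${\cal M}_{n,n'}$ generate the unit ideal of $\K$. By Cramer's rule,
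\begin{equation}\label{sat}
U_{n\delta,n'\delta}\cap{\rm span}_\F\,{\cal M}_{n,n'}={\rm span}_\K\,{\cal M}_{n,n'}\subset B(C).
\end{equation}

Put $\theta^\gamma=\sum_ic_i^+\theta^\gamma_{i,1}$ and $\bar\theta^\gamma=\sum_ic_i^-\omega(\theta^\gamma_{i,1})$. The generators $E_i$ and $F_j$ commute modulo terms of lower height. Hence for $x=a\otimes f\otimes b\in U_{\nu,\nu'}$ we have $[H^\pm,x]=D^\pm x$ modulo terms of height less than $\hgt\nu+\hgt\nu'+\hgt\delta$, where
\begin{align*}
D^+x&=\sum_\gamma\big(q^{(\gamma,\nu)}\theta^\gamma a-q^{(\gamma,\nu')}a\theta^\gamma\big)\otimes C^\gamma K_\gamma^{-1}f\otimes b\ \in U_{\nu+\delta,\nu'},\\
D^-x&=\sum_\gamma a\otimes C^\gamma K_\gamma f\otimes\big(q^{-(\gamma,\nu)}\bar\theta^\gamma b-q^{-(\gamma,\nu')}b\bar\theta^\gamma\big)\ \in U_{\nu,\nu'+\delta}.
\end{align*}
The operators $D^\pm$ are $\K$-linear and act on different outer factors. Their coefficients depend on $\nu,\nu'$ only modulo $\delta$. Therefore they commute.

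\begin{lemma}\label{ker}
Let $x\in U_{\nu,\nu'}$ and $(D^+)^mx=(D^-)^mx=0$ for some $m\ge1$. Then $x\in B(C)$.
\end{lemma}

{\bf Proof.} Regard $(D^+)^m$ as an $\F$-linear map on $N^-_{-\nu}\otimes\F$, and let $Z^+$ be its kernel. Its matrix entries are polynomials in the $K_j^{-1}$, and its constant term is $(\ad\theta^0)^m$. The rank over $\F$ is at least the rank of the constant term. By (\ref{low}) and Proposition \ref{cartan},
$$\dim_\F Z^+\le\dim\Sy^-_{-\nu}.$$
In the same way, the matrix of $(D^-)^m$ is polynomial in the $K_j$ with constant term $(\ad\bar\theta^0)^m$. Applying $\omega$, we see that its kernel $Z^-\subset\F\otimes N^+_{\nu'}$ has dimension at most $\dim\Sy^-_{-\nu'}$.

The element $x$ lies in $Z^+\otimes_\F Z^-$. So either $x=0$, or $\nu=n\delta$ and $\nu'=n'\delta$. In the second case $D^+$ is the commutator with $H^+$ on the first two factors, so $Z^+$ contains all monomials of degree $n$ in the $t^+_{i,k}$. They are independent over $\F$. Their number is $\dim\Sy^-_{-n\delta}$, because $\Sy^-$ is also a polynomial algebra with $|I|$ generators in each degree. Hence they form a basis of $Z^+$. Likewise the monomials of degree $n'$ in the $t^-_{i,k}$ form a basis of $Z^-$. Thus $x\in{\rm span}_\F\,{\cal M}_{n,n'}$, and (\ref{sat}) applies. \hfill$\square$

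\medskip
Now let $x\in U$ be nonzero and commute with $H$. Let $x_{\nu,\nu'}$ be its components of maximal height. For all other pairs of indices, including those outside $\hat Q_+\times\hat Q_+$, put $x_{\nu,\nu'}=0$. The terms of top height in $[H,x]=0$ give
$$D^+x_{\nu,\nu'}=-D^-x_{\nu+\delta,\nu'-\delta}.$$
Since $D^+$ and $D^-$ commute,
$$(D^+)^mx_{\nu,\nu'}=(-D^-)^mx_{\nu+m\delta,\nu'-m\delta},\qquad
(D^-)^mx_{\nu,\nu'}=(-D^+)^mx_{\nu-m\delta,\nu'+m\delta}.$$
Both right-hand sides vanish for large $m$. By Lemma \ref{ker}, every $x_{\nu,\nu'}$ lies in $B(C)$. Subtracting these components from $x$ leaves an element of smaller height which still commutes with $H$. By induction $x\in B(C)$. Conversely, $B(C)$ is commutative and contains $H$. This proves part (ii).

For part (iii), let $x\in N^-\K$ commute with $H^+$. On $N^-\K$ the commutator with $H^+$ is exactly $D^+$. So each component $x_{\nu,0}$ of $x$ is killed by $D^+$. As in the proof of Lemma \ref{ker}, it is zero unless $\nu=n\delta$, and then it lies in ${\rm span}_\F\,{\cal M}_{n,0}$. By (\ref{sat}) it lies in ${\rm span}_\K\,{\cal M}_{n,0}$. This completes the proof of Theorem \ref{main}. \hfill$\square$

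\end{document}
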